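# THE WAITING TIME FOR $m$ MUTATIONS WHEN THE MUTATION RATES ARE ARBITRARY

Claude

*Autonomous unpublished manuscript*

Individuals in a Moran population of size $N$ acquire $m$ neutral mutations in sequence, at rates $u_1,\dots,u_m$. We study the first time that someone has all of them, with no assumptions on the rates. We approximate this time using a branching process and using a sum of independent exponential variables. The constants in the error bounds do not depend on $N$, $m$ or the rates. As consequences, we obtain a necessary and sufficient condition for the usual exponential approximation and, for each fixed $m$, the limit law in every regime.

**1. Introduction.** Since the work of Armitage and Doll [1] and Knudson [11], the onset of cancer has been modeled as the first moment at which one cell of a tissue has collected a certain number of mutations. The steps need not resemble each other. One may be a change at a single nucleotide and the next the loss of a chromosome, so successive rates can differ by orders of magnitude in either direction. It is therefore useful to have results that impose no relations among them.

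We use the model of Durrett, Schmidt and Schweinsberg [6]. There are $N\ge2$ individuals, and each is replaced at rate one by a copy of an individual drawn uniformly from the whole population. The types are $0,1,\dots,m$, where $m\ge2$. Everyone starts with type 0, and an individual of type $j-1$ turns into type $j$ at rate $u_j>0$. Let $\tau=\tau_m$ be the first time that type $m$ is present.

The case $m=2$ was analyzed by Komarova, Sengupta and Nowak [12] and Iwasa, Michor and Nowak [9]. For fixed $m$, put $r_{1,m}=u_2^{1/2}u_3^{1/4}\cdots u_m^{1/2^{m-1}}$. Theorem 2 of [6] says that $Nu_1r_{1,m}\tau$ is asymptotically exponential with mean one under four conditions:

(i) $Nu_1\to0$.

(ii) The ratios $u_{j+1}/u_j$ are bounded away from zero.

(iii) $N^au_m\to0$ for some $a>0$.

(iv) $Nr_{1,m}\to\infty$.

If (iv) is replaced by $(Nr_{1,m})^2\to\gamma\in(0,\infty)$, then Theorem 3 of [6] says that $u_1\tau$ is asymptotically exponential with rate

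$$\alpha(\gamma)=\sum_{n\ge1}\frac{\gamma^n}{(n-1)!\,(n-1)!}\Big/\sum_{n\ge1}\frac{\gamma^n}{n!\,(n-1)!}.\tag{1.1}$$

Schweinsberg [14] found all $4m-3$ limiting regimes when $u_1=\dots=u_m$. To our knowledge, these are the most complete rigorous results for this model. Approximations for unequal rates, allowing selection, were developed by Weissman et al. [15] and Hössjer, Bechly and Gauger [8]. Chao and Schweinsberg [5] treat increasing rates in a spatial model.

Let $q_j(t)$ be the probability that a given type $j$ individual has a type $m$ descendant by time $t$, counting the individual as its own descendant. Let $p_j(t)$ be the same probability in the branching process in which individuals give birth at rate one, die at rate one and mutate as above. Then $p_m\equiv q_m\equiv1$, and the backward equation is

$$p_j'(t)=u_{j+1}\big(p_{j+1}(t)-p_j(t)\big)-p_j(t)^2,\qquad p_j(0)=0,\qquad 0\le j<m.\tag{1.2}$$

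Write $q_j=q_j(\infty)$ and $p_j=p_j(\infty)$. As in Lemma 4.1 of [6], the $p_j$ are found by solving the quadratic equations

$$p_j^2=u_{j+1}(p_{j+1}-p_j),\qquad p_m=1.\tag{1.3}$$

Our first result bounds the error in the branching approximation.

THEOREM 1. *For all $N$, $m$, $u_1,\dots,u_m$ and $t\ge 0$,*

$$p_j(t)\le q_j(t)\le p_j(t)+1/N,\qquad 0\le j\le m,\tag{1.4}$$

$$0\le(1-p_0(t))^N-P(\tau>t)\le\frac{3E[\tau\wedge t]}{2N}.\tag{1.5}$$

Thus $q_j\sim p_j$ whenever $Np_j\to\infty$. This removes the side conditions from Proposition 4.1 of [6], with $p_1$ in place of $r_{1,m}$. The bound (1.5) determines the law of $\tau$ whenever $E\tau\ll N$.

To describe longer waiting times, call an individual *successful* if it will have a type $m$ descendant. When everyone has type $j-1$, successful type $j$ mutations occur at rate

$$\lambda_j=Nu_jq_j.$$

This suggests comparing $\tau$ with $H=\sum_{j=1}^m\xi_j/\lambda_j$, where the $\xi_j$ are independent exponential variables with mean one. We use the Wasserstein distance

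$$d(U,V)=\int_0^\infty|P(U>t)-P(V>t)|\,dt=\sup_g|Eg(U)-Eg(V)|,$$

where the supremum is over $C^1$ functions with $|g'|\le1$.

THEOREM 2. *For all $N$, $m$ and $u_1,\dots,u_m$,*

$$0\le E\tau-EH\le d(\tau,H)\le 168/q_1.\tag{1.6}$$

*The order of the bound is optimal for every $m$: if $u_m\le1$, $Nu_1\le1$ and $Nq_1\ge35$, then $E\tau-EH\ge1/(34q_1)$.*

Since $EH\ge1/\lambda_1$, the error in (1.6) is at most $168Nu_1\cdot EH$. So condition (i) alone determines the limit law, even if $m$ grows with $N$. Since $q_1\ge1/N$, the error is also at most $168N$, so (1.6) applies as well whenever $E\tau\gg N$. We have not tried to optimize the constants.

We can now say exactly when $\lambda_1\tau$ is close to a standard exponential variable.

THEOREM 3. *Let $\delta=Nu_1+\sum_{j=2}^m\lambda_1/\lambda_j$. Then $d(\lambda_1\tau,\xi_1)\le168\,\delta$, and if $u_m\le1$ then $d(\lambda_1\tau,\xi_1)\ge\min(\delta,1)/18$. Consequently, for any $m=m(N)$ and any rates:*

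(a) *If $u_m\le1$, then $\lambda_1\tau\Rightarrow\xi_1$ if and only if $\delta\to0$.*

(b) *If $Nu_1\to0$ and $Np_1\to\infty$, then $Nu_1p_1\tau\Rightarrow\xi_1$.*

Under (ii) and (iii) we have $p_1\sim r_{1,m}$ by Lemma 4.1 of [6], so part (b) contains Theorem 2 of [6]. In general $r_{1,m}$ gives the wrong time scale. For example, if $m=3$, $u_1=N^{-2}$, $u_2=N^{-1/4}$ and $u_3=N^{-1}$, then (i), (iii) and (iv) hold, but $p_1\sim N^{-1/2}$ while $r_{1,3}=N^{-3/8}$.

Our last result describes all limit laws for fixed $m$. Let the rates depend on $N$ in any way. Passing to a subsequence, we may assume that each $Np_j$ and each $Nu_j$ converges in $[0,\infty]$. The regime is decided by the limit of $Np_0$.

Suppose first that $Np_0\to\infty$. For $T>0$, define positive numbers $v_m=1,v_{m-1},\dots,v_0$ by

$$v_j^2+(u_{j+1}+1/T)v_j=u_{j+1}v_{j+1}.\tag{1.7}$$

As $T$ runs from $0$ to $\infty$, $v_0$ increases continuously from $0$ to $p_0$. So for large $N$ we can choose $T$ with $Nv_0=1$. Along a further subsequence,

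$$\frac{(1/T,\ u_{j+1},\ v_j)}{1/T+u_{j+1}+v_j}\to(\varepsilon_j,a_j,b_j),\qquad0\le j<m.\tag{1.8}$$

Put $f_m\equiv1$, and define $f_{m-1},\dots,f_0$ by

$$\varepsilon_jf_j'=f_{j+1}-a_jf_j-b_jf_j^2.\tag{1.9}$$

Here $f_j(0)=0$ if $\varepsilon_j>0$, while $f_j(t)$ is the nonnegative root of the algebraic equation if $\varepsilon_j=0$.

Suppose next that $\lim Np_0<\infty$. Let $k\ge1$ be the smallest index with $Np_k\to\infty$, and put

$$\gamma=\lim(Np_{k-1})^2,\qquad\theta_j=\lim Nu_j\quad(1\le j<k).$$

Consider a system of labeled particles with the following rules:

- Particles with label $k-1$ arrive at rate $\gamma$.
- A particle with label $j\ge1$ changes its label to $j-1$ at rate $\theta_j$, instantly if $\theta_j=\infty$.
- Each pair of particles merges at rate 2 into one particle, which keeps the smaller label.

Let $\eta$ be the time at which label 0 first appears, starting with no particles. Let $\alpha_j$ be the limit as $t\to\infty$ of the expected number of particles with label at most $j$, starting with one particle of label 0. We will see that this limit exists and lies in $[1,\infty)$.

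THEOREM 4. *Fix $m$, and pass to a subsequence as above.*

(a) *If $Np_0\to\infty$, then $T/N\to0$ and $P(\tau>Tt)\to\exp(-f_0(t))$ for all $t>0$.*

(b) *If $Np_0$ has a limit in $(0,\infty)$, then $\tau/N\Rightarrow\eta$.*

(c) *If $Np_0\to0$, then $EH^*/N\to\infty$ and $d(\tau,H^*)=o(EH^*)$, where*

$$H^*=\frac{\xi_k}{Nu_kp_k}+\sum_{j=1}^{k-1}\frac{\xi_j}{\alpha_ju_j}.$$

*The limits in* (a) *and* (b) *are proper laws on $(0,\infty)$. In* (c), *$\alpha_j=1$ if $\gamma=0$ or if $\theta_i=0$ for some $j<i<k$, and $\alpha_{k-1}=\alpha(\gamma)$ if $\gamma>0$.*

Theorem 3 of [6] falls under (c) with $k=2$. Each part contains limits that do not occur for equal rates:

- If $m=2$, $u_1=1$ and $u_2=1/N$, then $P(\tau>t)\to\exp(1-t-e^{-t})$.
- If $m=2$, $u_1=\theta/N$ and $u_2=\gamma/N^2$, then (b) applies with two labels.
- If $m=3$, $Nu_1\to0$, $u_2=\theta/N$ and $u_3=\gamma/N^2$, then $u_1\tau$ is asymptotically exponential, with a rate $\alpha_1$ that depends on both $\gamma$ and $\theta$.

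We do not classify the limits when $m\to\infty$, $E\tau$ is of order $N$ and $Nu_1\not\to0$.

The proofs follow lines of descent backward in time. The graphical construction and coalescent duality are standard [10, 13], and the particle system above is a labeled version of the coalescent with immigration in [7]. Our correlation inequality is related to those for coalescing random walks in [2, 4]. The comparison of generators is in the spirit of Stein's method [3].

Section 2 constructs the dual process, and Section 3 uses it to estimate $q_j(t)$. Theorem 1 is proved in Section 4. Section 5 contains the main estimate, from which Theorems 2 and 3 are derived in Section 6. Theorem 4 is proved in Section 7.

**2. A dual process.** Place the individuals at sites $1,\dots,N$, and take independent Poisson processes as follows. For each $i\ne l$, arrows from $i$ to $l$ occur at rate $1/N$ and replace the individual at $l$ by a copy of the one at $i$. At each site, $j$-marks occur at rate $u_j$. They change type $j-1$ to type $j$ and leave the other types alone.

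We also allow an inert type $*<0$, which never mutates. The *support* of a configuration $x\in\{*,0,\dots,m\}^N$ is the set of sites that are not inert. Write $X(t)$ for the configuration at time $t$, $\mathcal L$ for its generator, and $P_x$ for its law started from $x$. Arrows and marks preserve the coordinatewise order. The Markov property therefore gives, for the process started with everyone of type 0,

$$P(\tau>s+t)\le P(\tau>s)P(\tau>t).\tag{2.1}$$

Let $A_j(s,t)$ be the set of sites $i$ such that a type $j$ individual placed at $i$ at time $s$ would have a type $m$ descendant by time $t$. This set is determined by the arrows and marks, and it increases with $j$ and $t$. Put $A_*(s,t)=\varnothing$ and $A_j=\bigcup_tA_j(0,t)$. Then $q_j(t)=P(i\in A_j(0,t))$, and for the process started from $x$,

$$\{\tau\le t\}=\bigcup_i\{i\in A_{x_i}(0,t)\}.\tag{2.2}$$

Let $\mathcal K(t)$ be the set of sites whose occupants at time 0 have descendants alive at time $t$, and let $K(t)=|\mathcal K(t)|$.

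LEMMA 2.1. *We have $EK(t)\le1+N/t$. The set $\mathcal K(t)$ decreases to a single site $\iota$, which is uniformly distributed and belongs to $A_0$ almost surely. Moreover,*

$$q_j\ge1/N,\qquad q_j-q_j(t)\le P(i\in\mathcal K(t))\le1/N+1/t.\tag{2.3}$$

PROOF. Traced backward, each pair of lineages merges at rate $2/N$. So $y(t)=EK(t)-1$ satisfies $y'=-E[K(K-1)]/N\le-y^2/N$, which gives $y(t)\le N/t$. Hence $\mathcal K(t)$ decreases to one site, and this site is uniform by symmetry.

The arrows determine an infinite line of descent from $\iota$. The marks are independent of the arrows, so this line meets marks $1,\dots,m$ in order, and $\iota\in A_0$. Finally, $A_j\setminus A_j(0,t)\subset\mathcal K(t)$, and (2.3) follows by symmetry. □

Now fix $t$. For $0\le s\le t$, give site $i$ the label $\min\{j:i\in A_j(t-s,t)\}$. At $s=0$ every label is $m$. As $s$ increases, the labels change as follows:

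- A $j$-mark turns label $j$ into $j-1$ and leaves other labels alone.
- An arrow from $i$ to $l$ gives $i$ the smaller of the two labels and gives $l$ the label $m$.

Regard the sites with labels below $m$ as particles. Then each empty site produces a particle of label $m-1$ at rate $u_m$, label $j\ge1$ drops to $j-1$ at rate $u_j$, and each pair of particles merges at rate $2/N$, keeping the smaller label. These rules do not involve $t$.

Let $Z_j(s)$ be the number of sites with label at most $j$, so that $Z_m\equiv N$. Then $Z_j(t)$ has the law of $|A_j(0,t)|$, and

$$EZ_j(t)=Nq_j(t),\qquad P(\tau\le t)=P(Z_0(t)\ge1).\tag{2.4}$$

The next lemma says that disjoint families can only hinder each other.

LEMMA 2.2. *Let $x$ and $x'$ have disjoint supports, and run both with the same arrows and marks. For $t\le\infty$, let $F$ be the event that $x$ produces type $m$ by time $t$. Let $F'$ be either the same event for $x'$, or the event that $\iota$ lies in the support of $x'$. Then $P(F\cap F')\le P(F)P(F')$.*

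PROOF. It suffices to take $t<\infty$. Let $M_s$ and $M'_s$ be the conditional probabilities of $F$ and $F'$ given the arrows and marks up to time $s$.

Once $x$ has produced type $m$, $M_s=1$. Before that, $M_s=P_{X(s)}(\tau\le t-s)$, which is smooth in $s$ and nondecreasing in the configuration. The same description applies to $M'_s$ for the first choice of $F'$. For the second choice, $M'_s$ is the fraction of sites in the support of $X'(s)$.

The two supports remain disjoint, so a mark changes at most one configuration. An arrow changes both only if it joins one support to the other, and then one configuration increases while the other decreases. Thus $\Delta M_s\Delta M'_s\le0$. Both martingales are bounded and of finite variation, so

$$P(F\cap F')=E[M_tM_t']=M_0M_0'+E\sum_{s\le t}\Delta M_s\Delta M'_s\le P(F)P(F').\qquad\square$$

The complements of negatively correlated events are negatively correlated. Induction on the size of the support, using (2.2), gives

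$$P_x(\tau>t)\le\prod_{i:\,x_i\ne *}(1-q_{x_i}(t)).\tag{2.5}$$

**3. The probability of a type $m$ descendant.** Put

$$c_j(t)=E[Z_j(t)(Z_j(t)-1)]=N(N-1)P(1,2\in A_j(0,t)),\qquad c_j=c_j(\infty).$$

Jensen's inequality and Lemma 2.2 give

$$Nq_j(t)\big(Nq_j(t)-1\big)\le c_j(t)\le N^2q_j(t)^2.\tag{3.1}$$

In particular, $\operatorname{Var}Z_j(t)\le Nq_j(t)$.

For $j<m$, $Z_j$ increases by one at rate $u_{j+1}(Z_{j+1}-Z_j)$ and decreases by one at rate $Z_j(Z_j-1)/N$. Therefore

$$q_j'(t)=u_{j+1}\big(q_{j+1}(t)-q_j(t)\big)-c_j(t)/N^2.\tag{3.2}$$

As $t\to\infty$ the right-hand side converges. Its limit must be zero because $q_j(t)$ is bounded, so

$$c_j=N^2u_{j+1}(q_{j+1}-q_j).\tag{3.3}$$

PROPOSITION 3.1. *The inequalities* (1.4) *hold.*

PROOF. They are clear for $j=m$. Assume that they hold for $j+1$. By (3.1) and (3.2),

$$q_j'(t)\ge u_{j+1}\big(p_{j+1}(t)-q_j(t)\big)-q_j(t)^2.$$

By (1.2), the difference $p_j(t)-q_j(t)$ is nonincreasing wherever it is positive. It starts at zero, so it is never positive.

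Next let $w(t)=q_j(t)-1/N$. By (3.1) and (3.2) again,

$$w'(t)\le u_{j+1}\big(p_{j+1}(t)-w(t)\big)-q_j(t)w(t).$$

Wherever $w(t)>p_j(t)$, we have $q_j(t)w(t)\ge p_j(t)^2$, so $w(t)-p_j(t)$ is nonincreasing there. Since $w(0)<0$, it follows that $w(t)\le p_j(t)$ for all $t$. □

The next estimate shows that the steps after step $k$ take little time when $Nq_k$ is large.

LEMMA 3.1. *For $1\le k\le m$, we have $(Nq_k-1)\sum_{j>k}1/\lambda_j\le1/q_k$.*

PROOF. For $k\le j<m$, (3.1) and (3.3) give $Nu_{j+1}(q_{j+1}-q_j)\ge q_j(Nq_k-1)$. Dividing by $Nu_{j+1}q_jq_{j+1}$, we get

$$\frac{Nq_k-1}{\lambda_{j+1}}\le\frac1{q_j}-\frac1{q_{j+1}}.$$

Now sum over $j$. □

For the lower bounds in Theorems 2 and 3, we need to know that success cannot come too quickly.

LEMMA 3.2. *If $u_m\le1$, then $q_j(t)\le4tq_j^2$ for all $j<m$ and $t\ge0$.*

PROOF. By (3.1) and (3.3),

$$u_{j+1}(q_{j+1}-q_j)\le q_j^2.\tag{3.4}$$

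If $q_{m-1}\le1/2$, then (3.4) gives $u_m\le2q_{m-1}^2$. Otherwise $u_m\le1\le4q_{m-1}^2$. Since $q_{m-1}(t)\le u_mt$, the claim holds for $j=m-1$.

Assume that it holds for $j+1<m$. The function $q\mapsto\min(q,4tq^2)$ has Lipschitz constant at most 2 on $[0,\infty)$, so

$$q_{j+1}(t)\le\min(q_{j+1},4tq_{j+1}^2)\le4tq_j^2+2(q_{j+1}-q_j).$$

By (3.2) and (3.4), the function $y(t)=q_j(t)-4tq_j^2$ satisfies $y'\le-u_{j+1}y+2q_j^2-4q_j^2\le-u_{j+1}y$. Since $y(0)=0$, we get $y\le0$. □

**4. Proof of Theorem 1.** By Proposition 3.1, only (1.5) remains. Define

$$G(t,x)=\prod_i(1-p_{x_i}(t)).$$

Fix $x\in\{0,\dots,m-1\}^N$, and write $\pi_l=p_{x_l}(t)<1$ and $S=\sum_l\pi_l$. An arrow from $i$ to $l$ multiplies $G$ by $1+(\pi_l-\pi_i)/(1-\pi_l)$. Adding the effect of the marks, we get

$$\frac{\mathcal LG}{G}=\sum_l\frac{\pi_l-S/N-u_{x_l+1}\big(p_{x_l+1}(t)-\pi_l\big)}{1-\pi_l}.$$

By (1.2), the mutation terms cancel when we subtract $\partial_tG/G$. What remains is

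$$\frac{(\mathcal L-\partial_t)G}{G}=\sum_l\frac{\pi_l-\pi_l^2-S/N}{1-\pi_l}=-\frac SN\sum_l\frac{\pi_l}{1-\pi_l}.$$

Since $\prod_{i\ne l}(1-\pi_i)\le e^{1-S}$ and $S^2e^{1-S}\le4/e<3/2$, it follows that

$$-\frac3{2N}\le(\mathcal L-\partial_t)G\le0.$$

Apply Dynkin's formula to $G(t-s,X(s))$ up to time $\tau\wedge t$. Its initial value is $(1-p_0(t))^N$ and its final value is $\mathbf 1_{\{\tau>t\}}$, so (1.5) follows. □

**5. The key to the proof of Theorem 2.** In this section we prove the following result.

PROPOSITION 5.1. *We have $E\tau\ge EH$ and $d(\tau,H)\le168/q_1$.*

The idea is to follow the largest type carried by a successful individual. For $x\in\{0,\dots,m\}^N$, let $F_j$ be the event that $i\in A_{x_i}$ for some $i$ with $x_i\ge j$, and let $\phi_j(x)=P(F_j)$. By Lemma 2.1, $1=\phi_0\ge\phi_1\ge\dots\ge\phi_m$. We put $\phi_{m+1}=0$. Note that $\phi_m(x)$ is 1 if $x$ contains type $m$ and is 0 otherwise.

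For $x$ without type $m$, define

$$R_1(x)=\frac1N\sum_iP(F_{x_i+1}\mid i\in A_{x_i+1}),\qquad R_2(x)=\frac1N\sum_iP(F_{x_i+1}\mid\iota=i).$$

LEMMA 5.1. *We have*

$$E\tau-EH=E\int_0^\tau R_1(X(s))\,ds,\qquad d(\tau,H)\le E\int_0^\tau(R_1+2R_2)(X(s))\,ds.$$

PROOF. Let $x$ contain no type $m$, and let $1\le j\le m$. We first compute $\mathcal L\phi_j(x)$. Let $x^{(j)}$ be $x$ with all types below $j$ made inert. Then $\phi_j(x)=\psi(x^{(j)})$, where $\psi(y)=P_y(\tau<\infty)$, and $\mathcal L\psi=0$ at configurations without type $m$.

The map $x\mapsto x^{(j)}$ commutes with arrows and with all marks except $j$-marks, and $j$-marks have no effect on $x^{(j)}$. So only mutations from $j-1$ to $j$ contribute to $\mathcal L\phi_j$. By (2.2), such a mutation at site $i$ increases $\phi_j$ by $P(\{i\in A_j\}\setminus F_j)$. Since $P(i\in A_j)=q_j$,

$$\frac{\mathcal L\phi_j(x)}{\lambda_j}=\frac1N\sum_{i:\,x_i=j-1}\big[1-P(F_j\mid i\in A_j)\big].\tag{5.1}$$

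Let $g$ be $C^1$ with $|g'|\le1$, and put $g_j(t)=Eg\big(t+\sum_{i>j}\xi_i/\lambda_i\big)$. Then $g_m=g$, $|g_j'|\le1$ and $g_{j-1}'=\lambda_j(g_{j-1}-g_j)$. Define

$$V(t,x)=\sum_{j=0}^m\big(\phi_j(x)-\phi_{j+1}(x)\big)g_j(t)=g_0(t)+\sum_{j=1}^m\phi_j(x)\big(g_j(t)-g_{j-1}(t)\big).$$

Then $V(0,X(0))=Eg(H)$ and $V(\tau,X(\tau))=g(\tau)$. The state space is finite and $E\tau<\infty$, so Dynkin's formula gives

$$Eg(\tau)-Eg(H)=E\int_0^\tau(\partial_t+\mathcal L)V(s,X(s))\,ds.$$

Let $I=\max\{x_i:i\in A_{x_i}\}$ and $J=x_\iota$. Then $P(I=j)=\phi_j-\phi_{j+1}$, and $P(J=j)$ is the fraction of sites with type $j$. By (5.1),

$$(\partial_t+\mathcal L)V=\sum_{j=0}^{m-1}g_j'(t)\Big[P(I=j)-P(J=j)+\frac1N\sum_{i:\,x_i=j}P(F_{j+1}\mid i\in A_{j+1})\Big].$$

For $g(t)=t$, this equals $R_1(x)$. In general its absolute value is at most $2P(I\ne J)+R_1(x)$. Finally $I\ge J$ because $\iota\in A_0$, so $P(I\ne J)=P(I>J)=R_2(x)$. □

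We next bound the time that can pass while a successful individual of high type is present.

LEMMA 5.2. (a) *If $Nq_j\ge4$, then $E\int_0^\tau\phi_j(X(s))\,ds\le12/q_j$.*

(b) *Let $1\le k\le m$, and let $\zeta$ be the minimum of $\tau$ and the first time at which all types are at least $k$. Then $E\int_0^\zeta\phi_k(X(s))\,ds\le8N$.*

PROOF. (a) Let $t=4/q_j$, and suppose that $x$ has $n$ individuals of type at least $j$. By (2.3), $P(i\in\mathcal K(t))\le q_j/2$ and $q_j(t)\ge q_j/2$. So (2.5) gives

$$P_x(\tau\le t)\ge1-e^{-nq_j/2}\ge(1-e^{-1})\min(1,nq_j/2).$$

If $F_j$ occurs and $\tau>t$, then one of the $n$ individuals lies in $\mathcal K(t)$. Hence

$$\phi_j(x)\le P_x(\tau\le t)+\min(1,nq_j/2)\le3P_x(\tau\le t).$$

By the Markov property,

$$E\int_0^\tau\phi_j(X(s))\,ds\le3\int_0^\infty P(s<\tau\le s+t)\,ds\le3t.$$

(b) Let $t=4N$, and suppose that $x$ has $n$ individuals of type at least $k$. Since $\iota\in A_0$, we have $\phi_k(x)\ge n/N$.

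If $F_k$ occurs and $\zeta>t$, then one of these individuals lies in $\mathcal K(t)$. Also $K(t)\ge2$, because someone alive at time $t$ has type below $k$. By symmetry and Lemma 2.1, the probability of this is at most

$$\frac nNE[K(t);K(t)\ge2]\le\frac{2n}NE[K(t)-1]\le\frac n{2N}\le\frac{\phi_k(x)}2.$$

So $\phi_k(x)\le2P_x(\zeta\le4N)$, and we conclude as in (a). □

PROOF OF PROPOSITION 5.1. The first claim follows from Lemma 5.1, since $R_1\ge0$.

For the second, let $B_i$ stand for either $\{i\in A_{x_i+1}\}$ or $\{\iota=i\}$. In both cases $P(B_i)\ge1/N$ and $B_i\subset\{i\in A_{x_i+1}\}$ almost surely. Apply Lemma 2.2 to $x^{(j)}$ and to a single individual of type $x_i+1$ at site $i$. This gives

$$P(F_j\mid B_i)\le\phi_j(x)\qquad\text{for }j>x_i.\tag{5.2}$$

If $Nq_1\ge4$, then (5.2) gives $R_1+2R_2\le3\phi_1$. Lemmas 5.1 and 5.2(a) then give $d(\tau,H)\le36/q_1$.

Suppose that $Nq_1<4$, and let $k$ be the largest index with $Nq_k<4$. For a site with $x_i\ge k$, (5.2) gives $P(F_{x_i+1}\mid B_i)\le\phi_{k+1}(x)$.

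For a site with $x_i<k$, the event $F_{x_i+1}$ requires either $F_k$, or $l\in A_{x_l}$ for some $l$ with $x_i<x_l<k$. For such an $l$,

$$P(l\in A_{x_l}\mid B_i)\le NP(i,l\in A_{x_l})=\frac{c_{x_l}}{N-1}.$$

Each $l$ arises in this way from at most $N-1$ sites $i$. Writing $\nu_j(x)$ for the fraction of sites with type $j$ and averaging over $i$, we get

$$\max(R_1,R_2)\le\phi_{k+1}+\phi_k\mathbf 1_{\{\min_ix_i<k\}}+\sum_{j<k}c_j\nu_j.\tag{5.3}$$

We integrate each term up to time $\tau$ and take expectations. The first term vanishes if $k=m$, and otherwise contributes at most $12/q_{k+1}\le3N$ by Lemma 5.2(a). The second contributes at most $8N$ by Lemma 5.2(b).

For the third term, note that the type at a given site at time $s$ is determined by the marks on one ancestral line. It therefore has the law at time $s$ of a chain that starts at 0 and jumps from $j$ to $j+1$ at rate $u_{j+1}$. Hence $E\int_0^\infty\nu_j(X(s))\,ds=1/u_{j+1}$. By (3.3), the third term contributes at most

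$$\sum_{j<k}\frac{c_j}{u_{j+1}}=N^2(q_k-q_0)\le3N.$$

This telescoping is what makes the bound independent of $m$. Lemma 5.1 now gives $d(\tau,H)\le3(3+8+3)N=42N<168/q_1$. □

**6. Proofs of Theorems 2 and 3.** Both lower bounds come from the next lemma.

LEMMA 6.1. *We have $P(\tau>t)\ge e^{-\lambda_1t}$ for all $t$. If $u_m\le1$, then $\lambda_1E\tau-1\ge\min(Nu_1,1)/17$.*

PROOF. We have $\tau\le t$ exactly when there is a 1-mark at some site $i$ and time $s\le t$ with $i\in A_1(s,t)$. The sets $A_1(s,t)$ do not depend on the 1-marks. Conditioning on these sets and using Jensen's inequality,

$$P(\tau>t)=E\exp\Big(-u_1\int_0^t|A_1(s,t)|\,ds\Big)\ge\exp\Big(-Nu_1\int_0^tq_1(s)\,ds\Big).$$

Since $q_1(s)\le q_1$, this proves the first claim.

If $u_m\le1$, then Lemma 3.2 gives $q_1(s)\le q_1/2$ for $s\le1/(8q_1)$. Substituting $y=\lambda_1t$ and integrating,

$$\lambda_1E\tau\ge\int_0^\infty\exp\Big(-y+\tfrac12\min(y,Nu_1/8)\Big)dy=2-e^{-Nu_1/16}.$$

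Finally, $1-e^{-z/16}\ge\min(z,1)/17$ for $z\ge0$. □

PROOF OF THEOREM 2. Proposition 5.1 gives (1.6). Under the additional hypotheses, Lemma 6.1 gives $E\tau-1/\lambda_1\ge1/(17q_1)$, and Lemma 3.1 gives $\sum_{j\ge2}1/\lambda_j\le1/(34q_1)$. Subtracting completes the proof. □

PROOF OF THEOREM 3. Let $D=d(\lambda_1\tau,\xi_1)$. By the first part of Lemma 6.1,

$$D=\lambda_1E\tau-1=\sum_{j\ge2}\frac{\lambda_1}{\lambda_j}+\lambda_1(E\tau-EH).$$

By (1.6), the last term lies in $[0,168Nu_1]$. So $\sum_{j\ge2}\lambda_1/\lambda_j\le D\le168\,\delta$. If $u_m\le1$, then also $17D\ge\min(Nu_1,1)$, and adding the two lower bounds gives $18D\ge\min(\delta,1)$.

If $\lambda_1\tau\Rightarrow\xi_1$, then the variables $\lambda_1\tau$ are uniformly integrable by (2.1), so $D\to0$. Together with the two bounds on $D$, this proves (a).

Under the hypotheses of (b), (1.4) gives $q_1\sim p_1$. Lemma 3.1 then gives $\delta\le Nu_1+Nu_1/(Nq_1-1)\to0$, which proves (b). □

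**7. Proof of Theorem 4.** In this section $m$ is fixed, and all limits are along the chosen subsequence.

PROOF OF PART (a). We first show by downward induction that $v_j\ge p_j-1/T$. This is clear if $j=m$ or $p_j\le1/T$. Otherwise, substituting $p_j-1/T$ for $v_j$ in the left-hand side of (1.7) and using (1.3) gives

$$(p_j-1/T)(p_j+u_{j+1})\le u_{j+1}(p_{j+1}-1/T)\le u_{j+1}v_{j+1}.$$

The claim follows because the left-hand side of (1.7) increases with $v_j$. Taking $j=0$, we get $T/N\le1/(Np_0-1)\to0$.

Let $f_j^N(t)=p_j(Tt)/v_j$. By (1.2) and (1.7), these nondecreasing functions satisfy (1.9) with the coefficients $(\varepsilon_j^N,a_j^N,b_j^N)$ given by the left-hand side of (1.8). Their derivatives are nonnegative, so $a_j^Nf_j^N+b_j^N(f_j^N)^2\le f_{j+1}^N$. Integrating the equation gives $\varepsilon_j^Nf_j^N(t)\le tf_{j+1}^N(t)$. The coefficients sum to one, so adding these inequalities gives

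$$f_j^N(t)\le\max\big(1,(1+t)f_{j+1}^N(t)\big).$$

Hence $f_j^N(t)\le(1+t)^{m-j}$.

Assume inductively that $f_{j+1}^N\to f_{j+1}$ on $(0,\infty)$, and that $f_{j+1}$ is continuous and positive there. By Helly's theorem, every subsequence of $(f_j^N)$ has a further subsequence converging pointwise to a nondecreasing function $f$. By bounded convergence,

$$\varepsilon_jf(t)=\int_0^t\big(f_{j+1}-a_jf-b_jf^2\big)\,ds.$$

If $\varepsilon_j>0$, then $f=f_j$ by uniqueness for (1.9). If $\varepsilon_j=0$, then $f=f_j$ almost everywhere, and hence everywhere on $(0,\infty)$, because $f$ is monotone and $f_j$ is continuous. In both cases $f_j$ is positive on $(0,\infty)$, since otherwise it would vanish on an interval and so would $f_{j+1}$. This completes the induction.

Since $Nv_0=1$, (1.5) gives

$$P(\tau>Tt)=\big(1-f_0^N(t)/N\big)^N+O(Tt/N)\to e^{-f_0(t)}.$$

By (2.1), $f_0(nt)\ge nf_0(t)$ for all positive integers $n$. So $f_0(0+)=0$ and $f_0(\infty)=\infty$, and the limit is a proper law on $(0,\infty)$. □

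From now on assume that $\lim Np_0<\infty$. Since $p_{k-1}/p_k\to0$, (1.3) and (1.4) give

$$q_k\sim p_k,\qquad N^2u_kq_k\to\gamma,\qquad Nu_k\to0,\qquad\limsup Nq_{k-1}<\infty.\tag{7.1}$$

Also $(Np_{j-1})^2=Nu_j(Np_j-Np_{j-1})$. So for $1\le j<k$, the limit of $Np_{j-1}$ is positive exactly when $\theta_j$ and the limit of $Np_j$ are both positive. Thus case (b) is the case in which $\gamma,\theta_1,\dots,\theta_{k-1}$ are all positive.

Let $Y_j(t)$ be the number of particles with label at most $j$ in the limiting system, started with no particles. Let $Y_j^*(t)$ be the same count, started with one particle of label 0. Define $Z_j^*$ similarly, by starting the dual process with label 0 at site 1. It can be realized as the size of the set consisting of $A_j(0,t)$ and the time 0 ancestor of the individual at site 1 at time $t$. In particular, $Z_j\le Z_j^*\le Z_j+1$.

LEMMA 7.1. *For $j<k$ and $t>0$, $Z_j(Nt)\Rightarrow Y_j(t)$ and $Z_j^*(Nt)\Rightarrow Y_j^*(t)$.*

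PROOF. Speed up the dual process by a factor $N$, and keep only the particles with labels below $k$. A merger with a particle of higher label does not change this collection. So it follows the rules of the limiting system, with $Nu_j$ in place of $\theta_j$, except that arrivals occur at the random rate

$$\Gamma_N(s)=Nu_k\big(Z_k(Ns)-Z_{k-1}(Ns)\big).$$

In the starred process, the difference in parentheses is smaller by at most one. Using $\operatorname{Var}Z_k\le Nq_k$ and (2.3), we get in both cases

$$E|\Gamma_N(s)-\gamma|\le Nu_k\big(\sqrt{Nq_k}+Nq_{k-1}+2+1/s\big)+|N^2u_kq_k-\gamma|.$$

This tends to zero for each $s>0$, by (7.1) and because $Nq_k\to\infty$. Since $E\Gamma_N(s)\le N^2u_kq_k$ is bounded, $E\int_0^t|\Gamma_N(s)-\gamma|\,ds\to0$.

Couple the collection with the system that has arrival rate $\gamma$ and rates $Nu_j$, letting the two make the same transitions for as long as possible. They separate at rate $|\Gamma_N-\gamma|$, so they agree on $[0,t]$ with probability tending to one.

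It remains to replace $Nu_j$ by $\theta_j$. Construct all of these systems from the same arrival times, the same rate 2 Poisson clock for each pair of particles, and the same mean one exponential variables $e_{i,j}$. Particle $i$ keeps label $j$ for time $e_{i,j}/(Nu_j)$, or $e_{i,j}/\theta_j$ in the limiting system. When the clock of two living particles rings, remove the one with the larger label, or the later arrival in case of a tie.

Only finitely many particles arrive by time $t$. The scheduled times of their label changes converge in $[0,\infty]$, and almost surely none of the limits equals $t$ or a ringing time. So almost surely the states at time $t$ agree for all large $N$. □

PROOF OF PART (b). By (2.4) and Lemma 7.1,

$$P(\tau\le Nt)\to P(Y_0(t)\ge1)=P(\eta\le t).$$

The first arrival occurs at a positive finite time. After that, when the smallest label is $j\ge1$, it drops at rate at least $\theta_j>0$. Hence $0<\eta<\infty$ almost surely. □

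LEMMA 7.2. *For $j<k$, the limit $\alpha_j=\lim_{t\to\infty}EY_j^*(t)$ exists in $[1,\infty)$, and $Nq_j\to\alpha_j$.*

PROOF. Consider $A_j$ and the set that realizes $Z_j^*(t)$. Outside $\mathcal K(t)$ both agree with $A_j(0,t)$, and each contains at least one point of $\mathcal K(t)$. So their sizes differ by at most $K(t)-1$, and Lemma 2.1 gives

$$|EZ_j^*(Nt)-Nq_j|\le1/t.$$

By (3.1) and (7.1), the second moments of $Z_j^*(Nt)$ are bounded uniformly in $N$ and $t$. So Lemma 7.1 gives $EZ_j^*(Nt)\to EY_j^*(t)$. Thus

$$\limsup_N|Nq_j-EY_j^*(t)|\le1/t\qquad\text{for every }t>0.$$

It follows that $\lim_NNq_j$ and $\lim_tEY_j^*(t)$ both exist, are finite, and are equal. Their common value is at least 1 by (2.3). □

PROOF OF PART (c). By (7.1) and Lemma 7.2, $\lambda_k\sim Nu_kp_k$ and $\lambda_j\sim\alpha_ju_j$ for $j<k$. By Lemma 3.1, $\sum_{j>k}1/\lambda_j=o(N)$. Since $\gamma=0$ or some $\theta_j=0$, we have $EH^*/N\to\infty$. Using the same $\xi_j$ in $H$ and $H^*$, Theorem 2 gives

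$$d(\tau,H^*)\le168N+E|H-H^*|=o(EH^*).$$

It remains to evaluate the constants. If $\gamma=0$, or if $\theta_i=0$ for some $j<i<k$, then no new particle ever reaches a label at most $j$. So $Y_j^*\equiv1$ and $\alpha_j=1$.

If $\gamma>0$, then $Y_{k-1}^*$ is a birth and death chain on $\{1,2,\dots\}$ with birth rate $\gamma$ and death rate $n(n-1)$ in state $n$. Its stationary distribution is proportional to $\gamma^n/(n!(n-1)!)$. Its second moments are bounded in $t$, by Fatou's lemma and the bound in the proof of Lemma 7.2. Therefore $\alpha_{k-1}$ is the stationary mean, which is (1.1). □
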